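\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\del}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}

\title{$\beta$-Nonintersecting Poisson Random Walks:\\
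A Short Proof of the Law of Large Numbers and\\ Central Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's law of large numbers and central limit theorems
for the $\beta$-nonintersecting Poisson random walks, for all $\beta>0$ and under
the original hypotheses. When each particle is spread over an interval, the
Stieltjes transform satisfies an exact equation of Burgers type. Along the random
characteristics of this equation it is a martingale, up to a drift of order $1/n$.
The limit theorems follow from this identity and the martingale central limit
theorem, and the covariance is the integral of an exact derivative. No symmetric
functions, couplings or large deviation estimates are used. The argument also
extends the central limit theorem from analytic to smooth test functions.
\end{abstract}

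\begingroup
\hypersetup{linkcolor=black}
\tableofcontents
\endgroup

\section{Introduction}

\subsection{\texorpdfstring{$\beta$}{Beta}-nonintersecting Poisson random walks}

Fix $\theta=\beta/2>0$. A \emph{configuration} of $n$ particles is a vector with
coordinates $x_i=\lambda_i+(n-i)\theta$, where
$\lambda_1\geq\dots\geq\lambda_n\geq0$ are integers. The
\emph{$\beta$-nonintersecting Poisson random walk} $(x_1(t),\dots,x_n(t))$ is the
Markov chain on configurations in which $x_i$ jumps to $x_i+1$ at rate
\begin{align*}
\theta n\,r_i,\qquad r_i=\prod_{j:j\neq i}\frac{x_i-x_j+\theta}{x_i-x_j}.
\end{align*}
All gaps are at least $\theta$, so $r_i\geq0$, and $r_i$ vanishes when the jump
would not lead to a configuration. We write $\mathcal L$ for the generator. The
initial configuration may be random.

For $\beta=2$ the chain describes independent Poisson processes conditioned to
avoid each other \cite{KOR}. For general $\beta$ it is the top level of the Jack
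dynamics of Gorin and Shkolnikov \cite{GS}, and is a discrete analogue of
$\beta$-Dyson Brownian motion. Huang \cite{H} determined its global behavior as
$n\to\infty$. The purpose of this paper is to prove those theorems more simply.

\subsection{Notations}

The space $M_1(\bR)$ of probability measures carries the L\'evy metric, and
$D([0,T],\cdot)$ is the Skorokhod space. All our limit processes are continuous,
so Skorokhod convergence to them is the same as uniform convergence. Covariances
and brackets of complex quantities are bilinear. A prime is a derivative in the
complex variable, and $\rd^2w$ is area measure.

The Stieltjes transform $m_\nu(z)=\int(x-z)^{-1}\rd\nu(x)$ of $\nu\in M_1(\bR)$
satisfies $|m_\nu^{(k)}(z)|\leq k!\,|\Im z|^{-k-1}$. Vague convergence of
probability measures implies that their Stieltjes transforms converge locally
uniformly on $\bC\setminus\bR$, with all derivatives. We use these facts without
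comment. We also use twice the following elementary fact about maps from $[0,T]$
to a metric space: if $h_n(t_n)\to h(t)$ whenever $t_n\to t$, then $h$ is
continuous and $h_n\to h$ uniformly.

\subsection{Main results}

Let
\begin{align*}
\mu^n_t=\frac1n\sum_{i=1}^n\delta_{x_i(t)/\theta n},\qquad m^n_t=m_{\mu_t^n}.
\end{align*}
Throughout, $\mu_0\in M_1(\bR)$ is deterministic and $m_0=m_{\mu_0}$.

\begin{theorem}\label{t:LLN}
Suppose that $\mu_0^n\to\mu_0$ almost surely (in probability). Then for every
$T>0$ the process $\{\mu^n_t\}$ converges in $D([0,T],M_1(\bR))$ almost surely
(in probability). The limit $\{\mu_t\}$ is the only $M_1(\bR)$-valued path whose
Stieltjes transforms $m_t$ satisfy
\begin{align}\label{e:burgers}
m_t(z)=m_0(z)-\int_0^te^{-m_s(z)}m_s'(z)\,\rd s,\qquad z\in\bC\setminus\bR.
\end{align}
Each $\mu_t$ has a density bounded by $1$.
\end{theorem}

Put $p_t=e^{-m_t}$. The characteristics of \eqref{e:burgers}, and the set of
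starting points from which they have not reached $\bR$ by time $t$, are
\begin{align*}
z_t(z)=z+tp_0(z),\qquad
\Omega_t=\{z\in\bC\setminus\bR:\ \Im z_t(z)/\Im z>0\}.
\end{align*}
The proof of Theorem \ref{t:LLN} shows that $z_t$ maps $\Omega_t$ conformally
onto $\bC\setminus\bR$, and that
\begin{align}\label{e:const}
m_t(z_t(z))=m_0(z),\qquad z\in\Omega_t.
\end{align}
The fluctuations are measured by $g^n_t=n(m^n_t-m_t)$.

\begin{assumption}\label{a:init}
There is a constant $\fa$ with $\bE|g_0^n(z)|^2\leq\fa|\Im z|^{-2}$ for all $n$
and all $z\in\bC\setminus\bR$. The finite dimensional distributions of $g_0^n$
converge to those of a deterministic function $g_0$.
\end{assumption}

Under this assumption $\mu_0^n\to\mu_0$ in probability, so Theorem \ref{t:LLN}
applies. Moreover $g_0$ is analytic, since it is the pointwise limit of the
locally uniformly bounded analytic functions $\bE g_0^n$. Set
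$\kappa=\frac12-\frac1{2\theta}$.

\begin{theorem}\label{t:CLT}
Under Assumption \ref{a:init}, for $T>0$ and $\zeta_1,\dots,\zeta_d\in\Omega_T$,
the process $\{(g^n_t(z_t(\zeta_j)))_{j\leq d}\}$ converges weakly in
$D([0,T],\bC^d)$ to a Gaussian process $\{(g_t(z_t(\zeta_j)))_{j\leq d}\}$. The
mean of $g_t(z_t(z))$ is
\begin{align}\label{e:mean}
\mu(t,z)=\frac{g_0(z)}{z_t'(z)}+\kappa\frac{z_t''(z)}{z_t'(z)^2}.
\end{align}
The covariance of $g_s(z_s(z))$ and $g_t(z_t(\zeta))$ is
\begin{align}\label{e:cov}
\sigma(s,z,t,\zeta)=\frac1{\theta z_s'(z)z_t'(\zeta)}
\left(\frac1{(z-\zeta)^2}
-\frac{z_{s\wedge t}'(z)z_{s\wedge t}'(\zeta)}
{(z_{s\wedge t}(z)-z_{s\wedge t}(\zeta))^2}\right),
\end{align}
extended to $z=\zeta$ by continuity. The covariance of $g_s(z_s(z))$ and
$\overline{g_t(z_t(\zeta))}$ is $\sigma(s,z,t,\bar\zeta)$.
\end{theorem}

For the statement about test functions, write
\begin{align*}
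F^n_t(f)=n\int f\,\rd(\mu^n_t-\mu_t),\qquad
\hat\mu_t(w)=\mu(t,z_t^{-1}(w)),\qquad
\hat\sigma_{s,t}(v,w)=\sigma(s,z_s^{-1}(v),t,z_t^{-1}(w)).
\end{align*}

\begin{assumption}\label{a:bound}
There is a constant $\fb$ with $x_1(0)\leq\fb n$ for all $n$.
\end{assumption}

\begin{theorem}\label{t:CLT2}
Under Assumptions \ref{a:init} and \ref{a:bound}, for $T>0$ and smooth functions
$f_1,\dots,f_d:\bR\to\bR$, the process $\{(F^n_t(f_j))_{j\leq d}\}$ converges
weakly in $D([0,T],\bR^d)$ to a Gaussian process $\{(F_t(f_j))_{j\leq d}\}$.
There is a constant $\fc=\fc(\fb,\theta,T)$ such that $\hat\mu_t$ and
$\hat\sigma_{s,t}$ extend analytically to $\bC\setminus[-\fc,\fc]$ in each
variable. If the $f_j$ are real analytic, then
\begin{align*}
\bE F_t(f_j)&=\frac1{2\pi\ri}\oint_{\mathcal C}\hat\mu_t(w)f_j(w)\,\rd w,\\
\cov[F_s(f_j),F_t(f_k)]&=-\frac1{4\pi^2}\oint_{\mathcal C}\oint_{\mathcal C}
\hat\sigma_{s,t}(v,w)f_j(v)f_k(w)\,\rd v\,\rd w,
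\end{align*}
where $\mathcal C$ is a clockwise contour around $[-\fc,\fc]$, on and inside
which the $f_j$ are analytic.
\end{theorem}

\begin{remark}
These are the three theorems of \cite[Section 1.3]{H}, where the last one is
stated for real analytic $f_j$ only. The expanded formulas given there follow
from \eqref{e:mean} and \eqref{e:cov} by inserting $z_t'=1-tm_0'e^{-m_0}$. We do
not repeat the interpretations of the limits through quantized free convolution
and the Gaussian Free Field. For the extreme particle we obtain
$\bP(x_1(T)\leq(\fc+1)\theta n)\to1$. The exponential rate of this convergence,
an auxiliary result of \cite{H}, is neither needed nor proved here.
\end{remark}

\subsection{Related results}

The proof in \cite{H} follows $m^n_t$ along the deterministic characteristics
$z_t$, as was done for Dyson Brownian motion in \cite{HL}. It expands the
generator in $1/n$, proves tightness with Gronwall's inequality and modulus
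estimates, and evaluates the quadratic variation by summing over jump times.
Subsequential limits then solve a linear stochastic differential equation, and a
long calculation gives the covariance. To pass to test functions, the extreme
particle is bounded by a monotone coupling, the explicit law for packed initial
data \cite{GS}, and a large deviation theorem for discrete $\beta$ ensembles
\cite{BGG}.

Two more general methods apply to this model. Schur generating functions for
$\beta=2$ \cite{BG1,BG2}, and Jack generating functions for all $\beta$
\cite{HJack}, give convergence of the moments of polynomial statistics, under
hypotheses on the generating function of the initial law. The dynamical loop
equations of Gorin and Huang \cite{GH} give Gaussian fluctuations for a large
class of chains, under technical assumptions which are checked model by model.
Recently they were combined with deterministic characteristics to prove edge
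universality \cite{HXX}. For Dyson Brownian motion, the analogues of Theorems
\ref{t:CLT} and \ref{t:CLT2} are due to Israelsson \cite{I} and Bender \cite{Be}.

Our proof combines several known ideas. The partial fraction identity
\eqref{e:pQ} is the algebraic input of \cite{H}, from which we also keep the use
of martingales. The identity is an instance of the Markov--Krein correspondence
\cite{Ke,BG1}. Particles are spread over intervals in \cite{GH}, in order to get
rational functions before taking limits. Random characteristics are used by von
Soosten and Warzel \cite{SW} to prove local laws for random matrices. Our
inversion of $z_t$ is the subordination argument of free probability, compare
\cite{Bi}. Passing from resolvents to smooth functions is the method of Helffer
and Sj\"ostrand \cite{HS}. Excluding outliers with a test function supported off
the limiting support is an idea of Haagerup and Thorbj{\o}rnsen \cite{HT}.

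What we add is the observation that spreading the particles makes the drift
\emph{exactly} an average of small translates of the Burgers drift, see
\eqref{e:exact}. A random characteristic cancels the Burgers drift itself, and
the mean translation $\kappa/n$ accounts for the correction in \eqref{e:mean}.
This removes most of the steps listed above. There is no linear term to control
by Gronwall's inequality, no modulus estimate, and no limiting equation to solve.
The covariance takes one line, \eqref{e:oneline}. Finally, the error bounds are
polynomial in the inverse distance to $\bR$. This gives smooth test functions,
and the bound on the extreme particle becomes a consequence of the central limit
theorem. Apart from textbook analysis and probability, the only result we quote
is the martingale central limit theorem.

\subsection{Organization of the paper}

Section \ref{s:exact} contains the exact equation. In Section \ref{s:char} we
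follow its random characteristics and obtain the estimate on which everything
else rests. Theorems \ref{t:LLN}, \ref{t:CLT} and \ref{t:CLT2} are proved in
Sections \ref{s:LLN}, \ref{s:CLT} and \ref{s:test} respectively.

\section{Law of large numbers for the empirical measure process}

\subsection{An exact equation for the Stieltjes transform}\label{s:exact}

Given a configuration, put $q_i=x_i/\theta n+1/2n$. The intervals $[q_i-1/n,q_i]$
are centered at the rescaled particles and do not overlap. Let $\rho$ be Lebesgue
measure on their union, which is a probability measure, and define
\begin{align*}
\ell=m_\rho,\qquad p=e^{-\ell},\qquad Q=\frac1n\sum_{i=1}^nr_i\delta_{q_i}.
\end{align*}
For the walk at time $t$ we write $\ell^n_t$, $p^n_t$ and $Q^n_t$. Since the
intervals are centered, Taylor's formula gives
\begin{align}\label{e:close}
|\ell^n_t(z)-m^n_t(z)|\leq n^{-2}|\Im z|^{-3}.
\end{align}
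Let $\xi=U-V/\theta$, with $U,V$ independent and uniform on $[0,1]$, and let
$\bE_\xi$ denote the average over $\xi$ alone. Note that $\bE_\xi\xi=\kappa$.

\begin{proposition}\label{p:exact}
$Q$ is a probability measure, and
\begin{align}\label{e:pQ}
p(z)=1+\int\frac{\rd Q(x)}{z-x}.
\end{align}
Particle $i$ jumps at rate $\theta n^2Q(\{q_i\})$, and its jump changes $\ell(z)$
by
\begin{align}\label{e:jump}
-\frac1{\theta n^2}\,\bE_\xi\frac1{(q_i-z-\xi/n)^2}.
\end{align}
Consequently
\begin{align}\label{e:exact}
\mathcal L\ell(z)=\bE_\xi\,p'(z+\xi/n).
\end{align}
\end{proposition}

\begin{proof}
Integrating over each interval gives $p(z)=\prod_j(z-q_j+1/n)/(z-q_j)$. This
rational function has residue $r_i/n$ at $q_i$, and equals $1+1/z+\OO(z^{-2})$ at
infinity. This proves \eqref{e:pQ} and shows that $Q$ has mass one.

Particle $i$ contributes $\frac1n\int_0^1(q_i-u/n-z)^{-1}\rd u$ to $\ell(z)$. A
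jump increases $q_i$ by $1/\theta n$, and so changes this contribution by
\begin{align*}
-\frac1{\theta n^2}\int_0^1\!\!\int_0^1
\frac{\rd u\,\rd v}{(q_i+v/\theta n-u/n-z)^2},
\end{align*}
which is \eqref{e:jump}. Sum against the rates and use \eqref{e:pQ} to get
\eqref{e:exact}.
\end{proof}

In particular the total jump rate is always $\theta n^2$, so the walk does not
explode.

\begin{lemma}\label{l:Q}
Suppose that the empirical measures of a sequence of configurations, with
$n\to\infty$, converge to $\nu\in M_1(\bR)$. Then $\nu$ has a density bounded by
$1$, and the measures $Q$ converge weakly to a probability measure $Q(\nu)$ with
$e^{-m_\nu(z)}=1+\int(z-x)^{-1}\rd Q(\nu)(x)$.
\end{lemma}

\begin{proof}
The measures $\rho$ also converge to $\nu$, which gives the density bound. By
\eqref{e:pQ}, any vague limit point of the measures $Q$ satisfies the stated
formula. The formula determines it, and shows that its mass is
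$\lim_{y\to\infty}\ri y(e^{-m_\nu(\ri y)}-1)=1$.
\end{proof}

From now on $\mu^n_0\to\mu_0$ in probability, hence almost surely along a
subsequence, and we can set $Q_0=Q(\mu_0)$. Then
$z_t(z)=z+t+t\int(z-x)^{-1}\rd Q_0(x)$, so
\begin{align}\label{e:Omega}
\Im z_t(z)=\Im z\left(1-t\int\frac{\rd Q_0(x)}{|x-z|^2}\right),\qquad
\Omega_t=\left\{z\notin\bR:\ t\int\frac{\rd Q_0(x)}{|x-z|^2}<1\right\}.
\end{align}
Thus $\Omega_t$ is open, decreases with $t$, and contains $\{|\Im z|>\sqrt t\}$.
For $z\in\Omega_t$, the function $s\mapsto|\Im z_s(z)|$ decreases on $[0,t]$.
Define
\begin{align*}
K(z,\zeta)=\int\frac{\rd Q_0(x)}{(x-z)(x-\zeta)},\qquad\text{so that}\qquad
z_t(z)-z_t(\zeta)=(z-\zeta)\bigl(1-tK(z,\zeta)\bigr).
\end{align*}
By \eqref{e:Omega} and the Cauchy--Schwarz inequality, for $z,\zeta\in\Omega_t$,
\begin{align}\label{e:CS}
t|K(z,\zeta)|<1,\qquad 0<|z_t'(z)|<2,\qquad |z_t(z)-z|\leq t+\sqrt t.
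\end{align}

\subsection{Random characteristics}\label{s:char}

Fix $T$ and $z\in\Omega_T$. Write $z_t=z_t(z)$ and $\eta=1\wedge|\Im z_T|$.
Define the random characteristic $Z_t$ by
\begin{align*}
Z_t=z+\int_0^tp^n_s(Z_s)\,\rd s,\qquad
t\leq\tau=T\wedge\inf\{t:|Z_t-z_t|\geq\eta/2\}.
\end{align*}
Up to time $\tau$, the segment from $z_t$ to $Z_t$ stays at distance at least
$\eta/2$ from $\bR$. Between jumps of the walk we are therefore solving an
ordinary differential equation with a Lipschitz vector field, and $Z$ is well
defined, continuous and adapted. Let
\begin{align*}
Y^n_t=n\bigl(\ell^n_t(Z_t)-m_0(z)\bigr),
\end{align*}
stopped at $\tau$. Between jumps, the time derivative of $\ell^n_t(Z_t)$ is
$(\ell^n_t)'(Z_t)\,p^n_t(Z_t)=-(p^n_t)'(Z_t)$. Compensating the jumps by
\eqref{e:exact}, we obtain the basic identity
\begin{align}\label{e:Y}
Y^n_t=Y^n_0+\int_0^{t\wedge\tau}
n\,\bE_\xi\bigl[(p^n_s)'(Z_s+\xi/n)-(p^n_s)'(Z_s)\bigr]\rd s+M^n_t,
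\end{align}
where the martingale $M^n$ is the compensated sum of the jumps of $Y^n$. By the
definition of $Z$ and by \eqref{e:close}, we also have, for $t\leq\tau$,
\begin{align}
Z_t-z_t&=\int_0^t\bigl(p^n_s(Z_s)-p_0(z)\bigr)\rd s
=p_0(z)\int_0^t\bigl(e^{-Y^n_s/n}-1\bigr)\rd s,\label{e:Z}\\
n\bigl(m^n_t(z_t)-m_0(z)\bigr)
&=Y^n_t-n\bigl(\ell^n_t(Z_t)-\ell^n_t(z_t)\bigr)+\OO(n^{-1}\eta^{-3}).\label{e:back}
\end{align}

\begin{proposition}\label{p:bound}
Let $B^n=n|m^n_0(z)-m_0(z)|+\eta^{-3}+\sup_{t\leq T}|M^n_t|$. There is a constant
$C$, depending only on $\theta$ and on an upper bound for $T$, such that
$\bE\sup_{t\leq T}|M^n_t|^2\leq C\eta^{-4}$ and
\begin{gather}
\sup_{t\leq\tau}|Y^n_t|\leq CB^n,\qquad
\sup_{t\leq\tau}n|Z_t-z_t|\leq C\eta^{-1}B^n,\label{e:YZ}\\
\sup_{t\leq T}n|m^n_t(z_t)-m_0(z)|\leq C\eta^{-3}B^n.\label{e:main}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{e:jump}, the jumps of $Y^n$ have size at most $4/(\theta n\eta^2)$, and
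they occur at rate $\theta n^2$. Doob's inequality gives the bound on $M^n$.

By \eqref{e:pQ}, the integrand in \eqref{e:Y} is $\OO(\eta^{-3})$. Together with
\eqref{e:close} at time $0$, this bounds $Y^n$. Next, $|p^n_s(Z_s)|$ and
$|p_0(z)|$ are at most $3/\eta$, by \eqref{e:pQ} and Lemma \ref{l:Q}. The
inequality $|e^a-e^b|\leq\max(|e^a|,|e^b|)\,|a-b|$ gives
$n|p^n_s(Z_s)-p_0(z)|\leq3|Y^n_s|/\eta$, and \eqref{e:Z} completes the proof of
\eqref{e:YZ}.

If $\tau=T$, then \eqref{e:main} follows from \eqref{e:back} and \eqref{e:YZ},
since $|(\ell^n_t)'|\leq4\eta^{-2}$ between $z_t$ and $Z_t$. If $\tau<T$, then
$|Z_\tau-z_\tau|=\eta/2$, so \eqref{e:YZ} gives $n\leq C\eta^{-2}B^n$. In this
case \eqref{e:main} holds because its left side never exceeds $2n/\eta$.
\end{proof}

\subsection{Law of large numbers}\label{s:LLN}

\begin{proof}[Proof of Theorem \ref{t:LLN}]
The statement in probability follows from the almost sure one by passing to
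subsequences. So assume that $\mu_0^n\to\mu_0$ almost surely.

\emph{Step one: convergence.} By Proposition \ref{p:bound} and the
Borel--Cantelli lemma, $B^n/n\to0$ almost surely for each $z\in\Omega_T$. Hence,
almost surely,
\begin{align*}
\sup_{t\leq T}|m^n_t(z_t(z))-m_0(z)|\to0
\end{align*}
for all $z$ in a countable dense subset of $\Omega_T$. Fix such an outcome, let
$t_n\to t$, and let $\nu$ be a vague limit point of $\mu^n_{t_n}$. Then
$m_\nu(z_t(z))=m_0(z)$ on the dense subset, and so on all of $\Omega_T$. Taking
$z=\ri y$ with $y\to\infty$ shows that $\nu$ has mass one. Since $z_t$ is an open
map, the identity for large $\Im z$ already determines $\nu$. Thus $\nu$ depends
only on $\mu_0$ and $t$, and we call it $\mu_t$.

We have shown that $\mu^n_{t_n}\to\mu_t$ whenever $t_n\to t$. Therefore $\mu_t$
is continuous in $t$ and the convergence is uniform on $[0,T]$. The choice $T=t$
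gives \eqref{e:const}. Lemma \ref{l:Q} gives the density bound and defines
$Q_t=Q(\mu_t)$.

\emph{Step two: the equation.} By Lemma \ref{l:Q}, the map
$\omega_t(w)=w-tp_t(w)$ sends each open half plane into itself. By
\eqref{e:const}, $\omega_t(z_t(z))=z$ on $\Omega_t$. So $z_t(\omega_t(w))=w$ on
the open set $z_t(\Omega_t)$, and by analytic continuation on all of
$\bC\setminus\bR$. By the definition of $\Omega_t$, this forces
$\omega_t(w)\in\Omega_t$. Hence $z_t:\Omega_t\to\bC\setminus\bR$ is a conformal
bijection. By the implicit function theorem, $m_t(w)=m_0(z_t^{-1}(w))$ is smooth
in $(t,w)$. Differentiating \eqref{e:const} in $t$ gives
$\del_tm_t+e^{-m_t}m_t'=0$, which is \eqref{e:burgers}.

\emph{Step three: uniqueness.} Let the Stieltjes transforms $\tilde m_t$ also
solve \eqref{e:burgers}. The integrand is locally bounded, so $\tilde m_t$ and,
by Cauchy's formula, $\tilde m_t'$ are jointly continuous. Hence $\tilde m$ is
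$C^1$. For $z\in\Omega_T$, the function $u(t)=\tilde m_t(z_t)-m_0(z)$ solves
\begin{align*}
\del_tu=\tilde m_t'(z_t)\,p_0(z)\,(1-e^{-u}),\qquad u(0)=0.
\end{align*}
So $u=0$. Thus $\tilde m_t=m_t$ on the open set $z_t(\Omega_T)$, and hence
everywhere.
\end{proof}

\section{Central limit theorems for the empirical measure process}

Assumption \ref{a:init} is in force in this section, and constants may depend on
$\fa$. For $z\in\Omega_T$, Proposition \ref{p:bound} and \eqref{e:const} give
\begin{align}\label{e:L2}
\bE(B^n)^2\leq C\eta^{-6},\qquad
\bE\sup_{t\leq T}|g^n_t(z_t(z))|^2\leq C\eta^{-12},\qquad
\eta=1\wedge|\Im z_T(z)|.
\end{align}

\subsection{Central limit theorems}\label{s:CLT}

We prove Theorem \ref{t:CLT} in the following form. Each characteristic is
allowed its own terminal time, which will be useful in Section \ref{s:test}.

\begin{proposition}\label{p:CLT}
Let $\zeta_j\in\Omega_{T_j}$ for $1\leq j\leq d$. The processes
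$\{g^n_t(z_t(\zeta_j))\}_{t\leq T_j}$ converge jointly in law, in the product of
the Skorokhod spaces, to
\begin{align}\label{e:limit}
\frac1{z_t'(\zeta_j)}\left(g_0(\zeta_j)
+\kappa\int_0^t\frac{p_0''(\zeta_j)}{z_s'(\zeta_j)^2}\,\rd s
+\int_0^tz_s'(\zeta_j)\,\rd W_s(\zeta_j)\right).
\end{align}
Here the $W(z)$ are jointly Gaussian continuous martingales starting at $0$, with
$W(\bar z)=\overline{W(z)}$ and
\begin{align}\label{e:W}
\rd\langle W(z),W(\zeta)\rangle_s
=\frac1\theta\int\frac{\rd Q_s(x)}{(x-z_s(z))^2(x-z_s(\zeta))^2}\,\rd s.
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:CLT}]
The process \eqref{e:limit} is Gaussian. Since $z_s'=1+sp_0'$, its first integral
equals $tp_0''/z_t'=z_t''/z_t'$, which gives \eqref{e:mean}. For the covariance,
Lemma \ref{l:Q} and the relation $p_s(z_s(z))=p_0(z)$ give
\begin{align}\label{e:oneline}
\int\frac{\rd Q_s(x)}{(x-z_s(z))(x-z_s(\zeta))}
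=-\frac{p_0(z)-p_0(\zeta)}{z_s(z)-z_s(\zeta)}
=-\del_s\log\bigl(1-sK(z,\zeta)\bigr).
\end{align}
By \eqref{e:CS} the two outer expressions are analytic in $z,\zeta\in\Omega_s$,
so they agree at $z=\zeta$ too. Applying $\theta^{-1}\del_z\del_\zeta$ to the
left side produces $z_s'(z)z_s'(\zeta)$ times the density in \eqref{e:W}. So the
covariance of \eqref{e:limit} is
\begin{align}\label{e:covlog}
\sigma(s,z,t,\zeta)=
-\frac{\del_z\del_\zeta\log\bigl(1-(s\wedge t)K(z,\zeta)\bigr)}
{\theta z_s'(z)z_t'(\zeta)}.
\end{align}
This is \eqref{e:cov}, because $1-uK(z,\zeta)=(z_u(z)-z_u(\zeta))/(z-\zeta)$. The
last assertion follows from $\overline{g^n_t(z_t(\zeta))}=g^n_t(z_t(\bar\zeta))$.
\end{proof}

We use the martingale central limit theorem \cite[Chapter 7, Theorem 1.4]{EK} in
the following form. Consider vector valued square integrable martingales starting
at $0$, whose jumps are bounded by constants tending to $0$. Suppose that their
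predictable brackets are continuous and converge in probability, at each time, to
a continuous deterministic matrix function. Then the martingales converge weakly
in the Skorokhod space to the continuous Gaussian martingale with that bracket.

\begin{proof}[Proof of Proposition \ref{p:CLT}]
We may assume that the list of pairs $(\zeta_j,T_j)$ is closed under conjugation.
Apply Section \ref{s:char} to each pair, adding the index $j$ when needed. By
\eqref{e:YZ} and \eqref{e:L2}, the variables $\sup_{t\leq\tau}|Y^n_t|$ and
$\sup_{t\leq\tau}n|Z_t-z_t|$ are bounded in probability. In particular
$\bP(\tau_j=T_j)\to1$. By Theorem \ref{t:LLN} and Lemma \ref{l:Q},
$Q^n_s\to Q_s$ in probability for each $s$.

\emph{Step one: the limit along random characteristics.} The jumps of $M^{n,j}$
are $\OO(1/n)$. The rates and jump sizes in Proposition \ref{p:exact} give
\begin{align*}
\langle M^{n,j},M^{n,k}\rangle_t=\frac1\theta\int_0^{t\wedge\tau_j\wedge\tau_k}
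\!\!\int\frac{\rd Q^n_s(x)}{(x-Z^j_s)^2(x-Z^k_s)^2}\,\rd s+\OO(1/n).
\end{align*}
By bounded convergence, this tends in probability to the integral of \eqref{e:W}
over $[0,t\wedge T_j\wedge T_k]$. These brackets determine those of the real and
imaginary parts, since the list is closed under conjugation. So the $M^{n,j}$
converge jointly to the $W(\zeta_j)$.

Now let $z$ be one of the $\zeta_j$. The integrand in \eqref{e:Y} is
$\kappa(p^n_s)''(Z_s)+\OO(1/n)$. It is bounded and converges in probability to
$\kappa p_s''(z_s)$. Differentiating $p_s(z_s(z))=p_0(z)$ twice gives
$p_s''(z_s)=p_0''(z)/z_s'(z)^3$. Also $Y^n_0\to g_0(z)$ in probability. Hence,
jointly in $j$, the processes $Y^n$ converge in law to
\begin{align*}
Y_t=g_0(z)+\kappa\int_0^t\frac{p_0''(z)}{z_s'(z)^3}\,\rd s+W_t(z).
\end{align*}

\emph{Step two: return to the deterministic characteristics.} Let $\oo(1)$ denote
terms which tend to $0$ in probability, uniformly in $t$. By \eqref{e:Z},
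\begin{align*}
n(Z_t-z_t)=-p_0(z)\int_0^tY^n_s\,\rd s+\oo(1).
\end{align*}
By Theorem \ref{t:LLN}, $(\ell^n_t)'=m_t'(z_t)+\oo(1)$ between $z_t$ and $Z_t$.
By \eqref{e:const}, $m_t'(z_t)p_0(z)=-p_0'(z)/z_t'(z)$. So \eqref{e:back} becomes
\begin{align*}
z_t'(z)\,g^n_t(z_t)=z_t'(z)Y^n_t-p_0'(z)\int_0^tY^n_s\,\rd s+\oo(1).
\end{align*}
By the continuous mapping theorem, the right side converges to the same
expression in $Y$. Since $\del_tz_t'=p_0'$, integration by parts turns that
expression into $Y_0+\int_0^tz_s'(z)\,\rd Y_s$. This is \eqref{e:limit}.
\end{proof}

\subsection{Test functions and extreme particles}\label{s:test}

Let $\varphi:\bR\to\bC$ be smooth and compactly supported. An \emph{almost
analytic extension} of $\varphi$ is a function $\tilde\varphi\in C_c^\infty(\bC)$
which equals $\varphi$ on $\bR$ and satisfies
$\bar\del\tilde\varphi(w)=\OO(|\Im w|^8)$, where $w=x+\ri y$ and
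$\bar\del=\frac12(\del_x+\ri\del_y)$. An example is
$\sum_{k=0}^8\varphi^{(k)}(x)(\ri y)^k/k!$ times a cutoff in $y$. Its support can
be placed in any complex neighborhood of the support of $\varphi$. The
Cauchy--Pompeiu formula
$\varphi(x)=\pi^{-1}\int\bar\del\tilde\varphi(w)(x-w)^{-1}\rd^2w$ gives
\begin{align}\label{e:HS}
F^n_t(\varphi)=\frac1\pi\int_\bC\bar\del\tilde\varphi(w)\,g^n_t(w)\,\rd^2w.
\end{align}
The next proposition does not use Assumption \ref{a:bound}.

\begin{proposition}\label{p:smooth}
For any finite collection of smooth compactly supported functions $\varphi$, the
processes $\{F^n_t(\varphi)\}_{t\leq T}$ converge jointly in law to continuous,
jointly Gaussian processes $\{F_t(\varphi)\}_{t\leq T}$. For any choice of almost
analytic extensions,
\begin{align}\label{e:HSlimit}
\begin{split}
\bE F_t(\varphi)&=\frac1\pi\int\bar\del\tilde\varphi(w)\,\hat\mu_t(w)\,\rd^2w,\\
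\cov[F_s(\varphi),F_t(\psi)]&=\frac1{\pi^2}\iint\bar\del\tilde\varphi(v)\,
\bar\del\tilde\psi(w)\,\hat\sigma_{s,t}(v,w)\,\rd^2v\,\rd^2w.
\end{split}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step one: a bound up to the real axis.} For $z\notin\bR$ let
\begin{align*}
A^n(z)=\sup\bigl\{(1\wedge|\Im z_t(z)|)^7\,|g^n_t(z_t(z))|:\
t\leq T,\ z\in\Omega_t\bigr\}.
\end{align*}
Among these times $t$, those with $|\Im z_t(z)|\geq2^{-k}$ form an interval
$[0,T_k]$, if there are any. Applying \eqref{e:L2} with terminal time $T_k$, we
get $\bE A^n(z)\leq C\sum_{k\geq1}2^{-7(k-1)}2^{6k}\leq C$, uniformly in $z$. For
an integer $L\geq1$, the substitution $w=z_t(z)$ and \eqref{e:CS} give
\begin{align*}
S^n_L:=\sup_{t\leq T}\int_{|w|\leq L}(1\wedge|\Im w|)^7|g^n_t(w)|\,\rd^2w
\leq4\int_{|z|\leq L+T+\sqrt T}A^n(z)\,\rd^2z.
\end{align*}
Hence $\sup_n\bE S^n_L<\infty$.

\emph{Step two: convergence of the field.} Consider the countably many processes
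$\{g^n_t(z_t(\zeta))\}_{t\leq T_*}$, where $T_*\in[0,T]$ is rational or equal to
$T$, and $\zeta\in\Omega_{T_*}$ has rational coordinates. They converge jointly
in law by Proposition \ref{p:CLT}, and each $S^n_L$ is bounded in probability. It
suffices to show that every subsequence has a further subsequence along which the
proposition holds. By Skorokhod's representation theorem, we may therefore assume
that all these processes and all the $S^n_L$ converge almost surely. (Each walk
is then sampled from its conditional law given these variables.)

Fix such an outcome and let $t_n\to t$. The analytic functions $g^n_{t_n}$ are
bounded in $L^1_{\rm loc}(\bC\setminus\bR)$, so they form a normal family. At the
points $z_t(\zeta)$, with $\zeta\in\Omega_t$ rational, every limit function takes
the values \eqref{e:limit}. These points are dense, so there is only one limit
function $g_t$, and it does not depend on the sequence $t_n$. Thus
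$g^n_t(w)\to g_t(w)$ uniformly for $t\leq T$ and $w$ in compact subsets of
$\bC\setminus\bR$, and $g$ is continuous. By continuity in $w$, the whole field
$g$ is Gaussian, with mean $\hat\mu$ and covariance $\hat\sigma$.

\emph{Step three: integration.} For $L$ large and $\delta\leq1$, the strip
$|\Im w|\leq\delta$ contributes $\OO(\delta\sup_nS^n_L)$ to \eqref{e:HS},
uniformly in $n$ and $t$. By Fatou's lemma the same holds with $g_t$ in place of
$g^n_t$. Hence, uniformly in $t$,
\begin{align*}
F^n_t(\varphi)\to F_t(\varphi):=
\frac1\pi\int\bar\del\tilde\varphi(w)\,g_t(w)\,\rd^2w.
\end{align*}
Fatou's lemma and \eqref{e:L2} give $\bE|g_t(w)|^2\leq C(1\wedge|\Im w|)^{-12}$.
So the last integral converges absolutely in $L^2(\bP)$. The limits are therefore
jointly Gaussian, and Fubini's theorem gives \eqref{e:HSlimit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CLT2}]
\emph{Step one: analytic continuation.} By Assumption \ref{a:bound}, the measures
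$\mu^n_0$, $\mu_0$ and $Q_0$ are supported in $I=[0,\fb/\theta]$. Let
$R=\fb/\theta+1+\sqrt{2T}$ and $\fc=R+2T$. On $\{|z|>R\}$ the functions $m_0$ and
$p_0$ are analytic, and
\begin{align}\label{e:far}
|p_0(z)|\leq2,\qquad T|p_0'(z)|\leq T\int\frac{\rd Q_0(x)}{|x-z|^2}\leq\frac12.
\end{align}
The function $g_0$ also extends analytically to this set. Indeed, take a cutoff
$\chi$ equal to $1$ on $I$, with $\tilde\chi$ supported in $\{|w|<R\}$. For
nonreal $z$ with $|z|>R$, Proposition \ref{p:smooth} at time $0$, applied to
$\chi(x)/(x-z)$, gives
$g_0(z)=\pi^{-1}\int\bar\del\tilde\chi(w)g_0(w)(w-z)^{-1}\rd^2w$. The right side
is analytic on $\{|z|>R\}$.

Put $\Omega_t^*=\Omega_t\cup\{|z|>R\}$. By \eqref{e:far}, the bounds \eqref{e:CS}
persist on $\Omega_t^*$. So \eqref{e:mean} and \eqref{e:covlog} are analytic on
$\Omega_t^*$ and $\Omega_s^*\times\Omega_t^*$ respectively. For $|w|>\fc$, the
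map $z\mapsto w-tp_0(z)$ is a contraction of the disc $|z-w|\leq2T$, again by
\eqref{e:far}. Its fixed point is analytic in $w$, and equals $z_t^{-1}(w)$ when
$|\Im w|$ is large. Thus $z_t^{-1}$ extends to an analytic map from
$\bC\setminus[-\fc,\fc]$ to $\Omega_t^*$. It follows that $\hat\mu_t$,
$\hat\sigma_{s,t}$ and $m_t=m_0\circ z_t^{-1}$ extend analytically to
$\bC\setminus[-\fc,\fc]$ in each variable. In particular $\mu_t$ is supported in
$[-\fc,\fc]$.

\emph{Step two: extreme particles.} Take a smooth $\varphi\geq0$ supported in
$(\fc,\fc+3)$ and equal to $1$ on $[\fc+1,\fc+2]$, with $\tilde\varphi$ supported
off $[-\fc,\fc]$. By Step one and integration by parts in \eqref{e:HSlimit},
$F_t(\varphi)$ has mean and variance zero. Since also $\int\varphi\,\rd\mu_t=0$,
Proposition \ref{p:smooth} says that
\begin{align*}
\sup_{t\leq T}\sum_{i=1}^n\varphi(x_i(t)/\theta n)\to0\quad\text{in probability}.
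\end{align*}
The rescaled particles start in $I$ and move to the right in steps $1/\theta n$,
so for large $n$ they cannot skip $[\fc+1,\fc+2]$. Hence, with probability
tending to one, they all stay in $[0,\fc+1]$ up to time $T$.

\emph{Step three: conclusion.} Now let $\chi$ be a cutoff equal to $1$ near
$[-\fc-1,\fc+1]$. By Step two, with probability tending to one,
$F^n_t(f_j)=F^n_t(\chi f_j)$ for all $t\leq T$. Proposition \ref{p:smooth} gives
the convergence.

If the $f_j$ are real analytic, choose $\tilde\chi$ supported in a complex domain
where they are analytic, and equal to $1$ on and inside a thin contour
$\mathcal C$ around $[-\fc,\fc]$. Then $\tilde\chi f_j$ is an almost analytic
extension of $\chi f_j$. For $h$ analytic on $\bC\setminus[-\fc,\fc]$, Stokes'
theorem on the exterior of $\mathcal C$ gives
\begin{align*}
\frac1\pi\int\bar\del(\tilde\chi f_j)(w)\,h(w)\,\rd^2w
=\frac1{2\pi\ri}\oint_{\mathcal C}h(w)f_j(w)\,\rd w,
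\end{align*}
with $\mathcal C$ oriented clockwise. This turns \eqref{e:HSlimit} into the
stated contour integrals, which by Cauchy's theorem do not depend on the choice
of $\mathcal C$.
\end{proof}

\end{document}
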